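\documentclass{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Decomposing all locally out-semicomplete digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A digraph is locally out-semicomplete if any two out-neighbours of a vertex are adjacent. We give an exact structure theorem for this class. Its members are represented by polygons in a host that is built from chord diagrams by two explicit operations, and every family of such polygons represents a member. This answers a problem posed by Skrien in 1982, and gives the decomposition theorem for locally out-tournament oriented graphs that Aboulker, Aubian and Charbit asked for. The same hosts describe the larger class of digraphs in which every hole is directed. As an application, the underlying graph of a locally out-semicomplete digraph is a circular-arc graph if it has no stable set of size three, or if it has no claw and no clique cutset.
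\end{abstract}

\section{Introduction}

Our digraphs are finite and have no loops or parallel arcs. Digons are allowed, and a digraph without digons is an \emph{oriented graph}. We write $x\to y$, and say that $x$ \emph{dominates} $y$, if $xy$ is an arc. The set of vertices dominated by $x$ is $x^+$. Undirected notions, such as adjacency, cliques and connectivity, refer to the underlying graph. We write $x\perp y$ if $x$ and $y$ are distinct and non-adjacent. Two sets $X,Y$ are \emph{anticomplete} if $x\perp y$ for all $x\in X$ and $y\in Y$. A \emph{hole} is an induced cycle of length at least four in the underlying graph. A \emph{clique cutset} is a clique, possibly empty, whose deletion leaves at least two components. A graph has a \emph{full star cutset} if the deletion of some vertex and all its neighbours leaves at least two components.

A digraph is \emph{locally out-semicomplete} if every set $x^+$ is a clique. For oriented graphs one also says \emph{locally out-tournament}. A \emph{thinning} of a digraph is obtained by deleting one arc from some of its digons; it is locally out-semicomplete if the original digraph is. A digraph is \emph{hole-cyclic} if each of its holes induces a directed cycle. Locally out-semicomplete digraphs are hole-cyclic, because no vertex of a hole can dominate both of its neighbours on the hole.
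\medskip

When the in-neighbourhoods are cliques as well, the structure is well understood. The connected underlying graphs are the connected proper circular-arc graphs \cite{Skrien}, and the digraphs are described in \cite{Huang,BGGV,AAC}. The one-sided condition has proved much harder. The underlying graphs of locally out-semicomplete digraphs are called \emph{$1$-perfectly orientable}, and include all chordal graphs and all circular-arc graphs. Skrien \cite{Skrien} asked for their characterization in 1982. They can be recognized through $2$-SAT \cite{BHP}, and they have bounded tree-independence number \cite{DMS}. Exact descriptions were obtained among line graphs and triangle-free graphs \cite{BHP}, cographs and cobipartite graphs \cite{HM}, and $K_4$-minor-free graphs \cite{BHKM}. The general structural problem is recorded as open in \cite{HM,DMS}.

On the directed side, Aboulker, Aubian and Charbit \cite{AAC} treated strong oriented graphs whose out-neighbourhoods are \emph{transitive} tournaments. After contracting suitable strong subdigraphs, such an oriented graph becomes \emph{in-round}: it has a cyclic order in which the in-neighbours of each vertex form an interval just before it. They asked for a decomposition theorem for all locally out-tournament oriented graphs. We prove one here, together with its converse. Its statement needs some definitions.

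\paragraph{Circles.}
Place an even number of points on a circle and pair them up, writing $\bar a$ for the partner of $a$. A pair $\{a,\bar a\}$ is a \emph{chord}, and $a,\bar a$ are its two \emph{sides}. Let $I_a$ be the open clockwise interval from $\bar a$ to $a$, and put $x\to a$ when $x\in I_a$. We call the resulting digraph, with its pairing, a \emph{circle}. It is locally out-semicomplete, and two sides $a,b$ are adjacent exactly when $I_a\cap I_b\neq\emptyset$. Two chords are in one of two positions.
\begin{itemize}
\item They \emph{cross} if they induce a directed cycle $a\to b\to\bar a\to\bar b\to a$.
\item They are \emph{parallel} if their sides can be named so that the arcs between them are $a\to\bar b$, $\bar a\to\bar b$, $b\to\bar a$ and $\bar b\to\bar a$. Then $a\perp b$, and $\bar a,\bar b$ form a digon. We say that $\{a,\bar a\}$ \emph{lies on} the side $\bar b$, and that $\{b,\bar b\}$ lies on $\bar a$.
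\end{itemize}
Two sides are said to cross if their chords do.

A \emph{pseudocircle} is a locally out-semicomplete digraph whose vertices are partitioned into non-adjacent pairs, again called chords, any two of which cross or are parallel. For $x\notin\{a,\bar a\}$, put $s(x,a)=1$ if $x\to a$, and $s(x,a)=-1$ if $x\to\bar a$. A \emph{cell} is a clique that contains a side of every chord. One should think of sides as half-discs, and of cells as points of the disc.

\paragraph{Two operations.}
Let $\Sigma_1,\Sigma_2$ be disjoint pseudocircles with cells $K_1,K_2$. Their \emph{sum} is obtained by adding all arcs from $\Sigma_1$ to $K_2$ and all arcs from $\Sigma_2$ to $K_1$.

Now let $\Sigma_1,\dots,\Sigma_n$ be disjoint pseudocircles, the \emph{pieces}, and choose any side $m_i$ of each $\Sigma_i$ as a \emph{marker}. Any other chord of $\Sigma_i$, and each of its sides, is \emph{long} if it crosses $\{m_i,\bar m_i\}$ and \emph{short} otherwise. Let $T$ be any tournament on $\{1,\dots,n\}$, and put $t_{ij}=1$ if $i\to j$ and $t_{ij}=-1$ if $j\to i$. The \emph{twist} along $T$ is obtained by deleting the chords $\{m_i,\bar m_i\}$ and defining the arcs from $a\in\Sigma_i$ to $b\in\Sigma_j$, for $i\neq j$, by
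\begin{equation}\label{eq:twist}
s(a,b)=\begin{cases}
t_{ij}\,s(a,m_i)\,s(b,m_j)&\text{if $b$ is long,}\\
s(m_j,b)&\text{if $b$ is short.}
\end{cases}
\end{equation}
Both operations produce pseudocircles (Lemma~\ref{lem:closure}). A \emph{twisted circle} is a digraph obtained from circles by repeated sums and twists. Our first result is that nothing else occurs.

\begin{theorem}\label{thm:pseudo}
Every pseudocircle is a twisted circle.
\end{theorem}

\paragraph{Polygons.}
A \emph{polygon} of a twisted circle $\Sigma$ is a set $H$ of sides, possibly empty, any two of which form a digon. In a circle, it is what remains of the disc after some disjoint caps are cut off. An \emph{orientation} $O$ of $\Sigma$ is obtained by deleting one arc, chosen freely, from every digon. A \emph{pointed polygon} of $O$ is a pair $(H,K)$, where $H$ is a polygon and $K$ is a cell containing $H$ and all out-neighbours in $O$ of the members of $H$. The \emph{catch digraph} of a family $(H_v,K_v)_{v\in V}$ has vertex set $V$, with $u\to v$ when $u\neq v$ and $H_v\subseteq K_u$. In geometric terms, the point of $u$ belongs to the polygon of $v$.

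Here is the main theorem.

\begin{theorem}\label{thm:main}
A digraph is locally out-semicomplete if and only if it is a thinning of the catch digraph of a family of pointed polygons in an orientation of a twisted circle.
\end{theorem}

Representations by pointed sets already appear in \cite{BHP,UG}. There the defining property is imposed on every pair: if two sets meet, then one must contain the point of the other. In Theorem~\ref{thm:main} the host is built explicitly, and the polygons are then chosen independently of each other. For the underlying graphs we obtain the following answer to Skrien's problem.

\begin{corollary}\label{cor:skrien}
A graph is $1$-perfectly orientable if and only if, in some orientation of a twisted circle, its vertices $v$ can be assigned polygons $H_v$ so that each $H_v$ forms a clique with its out-neighbours, and two vertices $u,v$ are adjacent exactly when $H_u\cup H_v$ is a clique.
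\end{corollary}

The proof passes through a description of all hole-cyclic digraphs, whose underlying graphs were considered in \cite{BCGMS}.

\begin{theorem}\label{thm:holes}
A digraph $D$ is hole-cyclic if and only if its vertices $v$ can be assigned polygons $H_v$ of a twisted circle so that, for all distinct $u,v$:
\begin{enumerate}[(i)]
\item $u$ and $v$ are adjacent if and only if $H_u\cup H_v$ is a clique;
\item if $h\in H_u$ crosses $g\in H_v$ and $h\to g$, then $vu$ is not an arc of $D$.
\end{enumerate}
\end{theorem}

Hartinger and Milani\v c \cite{HM}, using a theorem of Hell and Huang \cite{HH}, showed that a cobipartite graph is $1$-perfectly orientable exactly when it is a circular-arc graph. By undoing twists we extend this in two ways.

\begin{theorem}\label{thm:ca}
Let $G$ be a graph.
\begin{enumerate}[(a)]
\item If $G$ has no stable set of size three, then $G$ is a circular-arc graph if and only if it is $1$-perfectly orientable, if and only if it has a hole-cyclic orientation.
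\item If $G$ has no induced claw $K_{1,3}$ and no clique cutset, then $G$ is a circular-arc graph if and only if it is $1$-perfectly orientable.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:pseudo} is proved in Section~\ref{sec:pseudo}, and Theorems~\ref{thm:main} and~\ref{thm:holes} in Section~\ref{sec:structure}. Section~\ref{sec:appl} contains the applications. It also shows that twists cannot be avoided, and that recognizing $1$-perfectly orientable graphs is NL-complete.

\begin{remark}
Several ideas come from the study of circle graphs and circular-arc graphs. The signs of a pseudocircle satisfy Naji's equations, and Lemma~\ref{lem:circle} is a version of a lemma of Geelen and Lee \cite{GL} about these equations. We follow their method of inserting a chord by means of a minimal cover of the circle. They also obtain a split of the crossing graph from a four-chord obstruction; Lemma~\ref{lem:twist} has to decompose the signs themselves. The twist is modelled on split composition \cite{Cun}. Adding complementary arcs is used in \cite{FHS}, and cells are analogous to the vertices of Sageev's cube complex \cite{Sageev}. The proofs of the three structure theorems use none of these results.
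\end{remark}

\section{Decomposing pseudocircles}\label{sec:pseudo}

In a pseudocircle we always have $s(a,\bar b)=-s(a,b)$. If $a$ and $b$ cross, then $s(\bar a,b)=s(b,a)=-s(a,b)$. If their chords are parallel, then $s(\bar a,b)=s(a,b)$. Every set of chords induces a pseudocircle. The \emph{crossing graph} has the chords as vertices, and its edges are the crossing pairs.

\begin{lemma}\label{lem:basic}
The following hold in every pseudocircle.
\begin{enumerate}[(a)]
\item Suppose that chords $\alpha,\beta$ are parallel to $\gamma$ and lie on different sides of $\gamma$. Then $\alpha$ and $\beta$ are parallel, and $\beta$ and $\gamma$ lie on the same side of $\alpha$. In particular, crossing chords that are both parallel to $\gamma$ lie on the same side of it.
\item If $a\perp b$ and $w$ crosses both $a$ and $b$, then $s(w,a)=-s(w,b)$. In particular, for sides $a,b$ of two parallel chords, the product $s(w,a)s(w,b)$ is the same for all $w$ crossing both.
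\item Every clique is contained in a cell.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\alpha$ lie on $c\in\gamma$ and $\beta$ on $\bar c$. Some $a\in\alpha$ satisfies $a\perp\bar c$, and $\gamma$ lies on $\bar a$. Both sides of $\beta$ dominate $\bar c$, so neither dominates $a$.

(b) Each of $a,b$ is dominated by exactly one of $w,\bar w$, and no vertex dominates both.

(c) Suppose that a maximal clique misses the chord $\{a,\bar a\}$. It contains vertices $c\perp a$ and $c'\perp\bar a$. Then $c\to\bar a$ and $c'\to a$. Hence $c\neq c'$ and neither dominates the other, a contradiction.
\end{proof}

\begin{lemma}\label{lem:closure}
Sums and twists of pseudocircles are pseudocircles.
\end{lemma}

\begin{proof}
In a sum, chords from different summands are parallel. The new out-neighbours of a vertex of $\Sigma_1$ form the clique $K_2$, which is complete to $\Sigma_1$. The same holds for $\Sigma_2$.

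Consider a twist. By \eqref{eq:twist}, chords from different pieces cross if both are long, and are parallel otherwise. Suppose that some $x$ dominates two vertices $a\perp b$, with $a\in\Sigma_i$ and $b\in\Sigma_j$. By \eqref{eq:twist}, a vertex outside $\Sigma_j$ has the same out-neighbours in $\Sigma_j$ as one of $m_j,\bar m_j$. Hence $i\neq j$, and we may assume that $b$ is short. As $a$ does not dominate $b$, we have $s(m_j,b)=-1$, and so $x\in\Sigma_j$. Let $m\in\{m_j,\bar m_j\}$ be the side not dominated by $b$. Then $b\perp m$ in $\Sigma_j$, so $x$ does not dominate $m$. Thus $s(x,m_j)=s(b,m_j)$, and \eqref{eq:twist} gives $s(b,a)=s(x,a)=1$. This contradicts $a\perp b$.
\end{proof}

The proof of Theorem~\ref{thm:pseudo} has three cases, which give a sum, a circle and a twist.

\begin{lemma}\label{lem:sum}
A pseudocircle whose crossing graph has at least two components is a sum of two non-empty pseudocircles.
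\end{lemma}

\begin{proof}
Let $X$ be the set of sides in one component. By Lemma~\ref{lem:basic}(a), for $x\notin X$ the set $x^+\cap X$ depends only on the component containing the chord of $x$. Fix one such set $K$. Let $V_2=\{x\notin X: x^+\cap X=K\}$, and let $V_1$ be its complement.

For each chord outside $X$, all chords of $X$ lie on the same side of it. Call this its central side. If $\alpha\subseteq V_1\setminus X$ and $\beta\subseteq V_2$, then $\alpha$ and $\beta$ lie on different sides of some chord of $X$. By Lemma~\ref{lem:basic}(a), each lies on the central side of the other. So every vertex of $V_1$ dominates exactly the central sides in $V_2$. Every vertex of $V_2$ dominates, in $V_1$, exactly $K$ and the central sides in $V_1\setminus X$. These two sets are contained in out-neighbourhoods, so they are cells of $V_2$ and $V_1$.
\end{proof}

Call a tournament on at least four vertices \emph{prime} if it has no partition $(I,J)$ with $|I|,|J|\geq2$ for which the sign matrix $(t_{ij})_{i\in I,j\in J}$ has rank one. This property is invariant under \emph{switching}, that is, reversing all arcs at a vertex. A \emph{vortex} is a tournament consisting of a directed triangle and a source or a sink.

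Of the four tournaments on four vertices, the prime ones are the two vortices. Moreover, every prime tournament contains a vortex. Indeed, switch so that one vertex becomes a source. The result is prime, hence not transitive, so it contains a vortex. Its four vertices induced a prime tournament before the switching too.

A \emph{frame} of a pseudocircle is a set of pairwise crossing sides that induces a prime tournament. Replacing a side by its partner is a switching, so being a frame depends only on the chords.

\begin{lemma}\label{lem:circle}
A pseudocircle $\Sigma$ with a connected crossing graph and no frame is a circle.
\end{lemma}

\begin{proof}
We first prove a covering property.

\begin{claim}\label{clm:cover}
Let $C=c_1\dots c_k$, with $k\geq3$, be an induced directed cycle in which consecutive sides cross. Every vertex whose chord is disjoint from $C$ has an out-neighbour in $C$.
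\end{claim}

Call a chord disjoint from $C$ \emph{remote} if one of its sides is anticomplete to $C$. Suppose that $x$ contradicts the claim. We show that its chord is remote. Otherwise $x$ has a neighbour $c_i$, and $c_i\to x$. Then $c_{i+1}$ is adjacent to $x$, so $c_{i+1}\to x$. Continuing, all of $C$ dominates $x$, and no vertex of $C$ dominates $\bar x$. As $\bar x$ also has a neighbour in $C$, it dominates some $c_j$. Since $x$ does not dominate $c_j$, their chords cross. By Lemma~\ref{lem:basic}(b) with $w=c_j$, the vertices $\bar x$ and $c_{j-1}$ are adjacent, and so $\bar x\to c_{j-1}$. Continuing, $\bar x$ crosses and dominates every vertex of $C$. Then $C$ is a triangle and $C\cup\{\bar x\}$ is a frame, a contradiction.

Now let $a$ be a side of a remote chord that is anticomplete to $C$, and let $\beta$ cross this chord. Then $\beta$ is disjoint from $C$. One side of $\beta$ dominates $a$, and therefore has no out-neighbour in $C$. By the previous paragraph $\beta$ is remote. By connectivity all chords are remote, which is absurd. This proves the claim.
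\medskip

We prove the lemma by induction on the number of chords, which we may assume is at least two. Choose a chord $\chi=\{x,\bar x\}$ whose deletion leaves the crossing graph connected, and draw $\Sigma-\chi$ as a circle. We look for a new point that lies in $I_a$ for every $a\in x^+$.

Suppose there is none. Then the intervals $I_c$ with $\bar c\in x^+$ cover all points other than the ends of chords. They cover these ends too, because different chords have different ends. Take a minimal subcover. It has at least three members: if $I_c$ and $I_{c'}$ covered the circle, then $x$ would dominate $\bar c\perp\bar c'$. In a minimal cover by at least three intervals, listed clockwise, each interval overlaps the previous one and the next one, and is disjoint from the others. The corresponding sides form a cycle as in Claim~\ref{clm:cover} in which $x$ has no out-neighbour, a contradiction.

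We can therefore place $x$, and likewise $\bar x$, to obtain a circle $\Sigma'$ that agrees with $\Sigma$ on all arcs not entering $\chi$. The two pseudocircles have the same crossing graph. We show that they agree on the arcs from a chord $\beta$ to $\chi$, by induction on the distance from $\beta$ to $\chi$ in this graph. If $\beta$ crosses $\chi$, this follows from $s(b,x)=-s(x,b)$. Otherwise let $\gamma$ cross $\beta$ and be closer to $\chi$. If $\gamma$ is parallel to $\chi$, then in both pseudocircles $\beta$ lies on the same side of $\chi$ as $\gamma$. If $\gamma$ crosses $\chi$, take $c\in\gamma$, and let $b$ be the side of $\beta$ not dominated by $x$. By Lemma~\ref{lem:basic}(b), the side $y\in\chi$ with $y\perp b$ is determined by $s(c,y)=-s(c,b)$. So $y$ is the same in both pseudocircles, and $\beta$ lies on $\bar y$. Hence $\Sigma=\Sigma'$.
\end{proof}

\begin{lemma}\label{lem:twist}
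A pseudocircle $\Sigma$ with a connected crossing graph and a frame is a twist, along a prime tournament, of pseudocircles with fewer chords. Each piece contains a long chord.
\end{lemma}

\begin{proof}
Let $Q=\{q_1,\dots,q_n\}$ be a frame of maximum size, and put $t_{ij}=s(q_i,q_j)$. We distribute the vertices among $2n$ \emph{sites} $(i,\varepsilon)$, where $\varepsilon=\pm1$. The vertex $q_i$ is at $(i,1)$ and $\bar q_i$ is at $(i,-1)$. Any other vertex $x$ is at $(i,\varepsilon)$ if
\[
s(x,q_j)=\varepsilon\, t_{ij}\qquad\text{for all } j\neq i .
\]
Since $Q$ is prime, two sites $(i,\varepsilon)$ and $(j,\delta)$ with $i\neq j$ prescribe different values of $s(x,q_\ell)$ for some $\ell\notin\{i,j\}$. So each vertex is at no more than one site.

A chord and its sides have \emph{index} $i$ if both sides are at sites $(i,\pm1)$. Call the chord \emph{long} if these two sites differ, and \emph{short} if they coincide. A long chord of index $i$ crosses every $q_j$ with $j\neq i$, and a short one crosses none of them. If $x$ is long and is at $(i,1)$, then replacing $q_i$ by $x$ gives another maximum frame with the same signs $t_{ij}$. The same vertices are at the sites $(i,\pm1)$ for the two frames.

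\begin{claim}\label{clm:index}
Every chord has an index. If a chord crosses no member of $Q$, then it has the same index as each chord that crosses it.
\end{claim}

Let $\chi=\{x,\bar x\}$ be disjoint from $Q$, and let $J$ be the set of those $j$ for which $x$ crosses $q_j$.

Suppose that $|J|=n$. By maximality $Q\cup\{x\}$ is not prime. In a partition witnessing this, the part containing $x$ has size two, since otherwise deleting $x$ would show that $Q$ is not prime. If this part is $\{x,q_i\}$, then $\chi$ is long of index $i$.

Suppose that $0<|J|<n$. By Lemma~\ref{lem:basic}(b), for each $i\notin J$ the vector $(t_{ij})_{j\in J}$ is proportional to $(s(x,q_j))_{j\in J}$. As $Q$ is prime, $|J|\in\{1,n-1\}$. If $|J|=n-1$, then $\chi$ is long, and its index is the one missing from $J$. Let $J=\{i\}$. The chords of the $q_j$ with $j\neq i$ cross each other, so they lie on one side of $\chi$, say $\bar x$. Each has a side $q_j'\perp x$. We have $s(x,q_j')=-1$, and $s(q_i,q_j')=-s(q_i,x)$ by Lemma~\ref{lem:basic}(b). Hence $s(x,q_j)=s(q_i,x)\,t_{ij}$ for all $j\neq i$, and $\chi$ is short of index $i$.

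Finally suppose that $J=\emptyset$ and that $\chi$ crosses a chord $\beta$ of index $i$. If $\beta$ is short, then $\chi$ and $\beta$ lie on the same side of the chord of $q_j$ for each $j\neq i$, so $\chi$ has index $i$. If $\beta$ is long, replace $q_i$ by the side of $\beta$ at $(i,1)$, and apply the case $J=\{i\}$ to the new frame. Again $\chi$ has index $i$. Since the crossing graph is connected, the claim follows.

\begin{claim}\label{clm:exchange}
Replacing $q_i$ by a long side $x$ at $(i,1)$ changes the site of no vertex.
\end{claim}

We may assume $x\neq q_i$. Let $Q'$ be the new frame. A vertex that keeps its index $j$ keeps its site, as one sees by looking at $q_\ell$ with $\ell\notin\{i,j\}$. So suppose that some chord changes its index. The chords meeting $Q\cup Q'$ do not. By Claim~\ref{clm:index}, applied to both frames, and by connectivity, some vertex $y$ that changes its index crosses a member of $Q\cup Q'$. Let $y$ have index $j$ for $Q$ and index $k$ for $Q'$. Then $i,j,k$ are distinct. Choose a fourth index $\ell$.

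If $y$ does not cross $q_\ell$, then it is short for both frames. It can then cross only $q_j$ in $Q$, and only $q_k$ in $Q'$. As $q_j$ and $q_k$ belong to both frames, $y$ crosses no member of $Q\cup Q'$, a contradiction. So $y$ is long for both frames, and crosses all members of $Q\cup Q'$. Since its index changes, $s(y,x)\neq s(y,q_i)$. On the other hand $s(q_\ell,x)=s(q_\ell,q_i)$. By Lemma~\ref{lem:basic}(b), $x$ crosses $q_i$.

The members of $Q\cup\{x,y\}$ are therefore pairwise crossing, and by maximality their tournament is not prime. In a partition witnessing this, one part $I$ contains at most one member of $Q$. If $I=\{x,y\}$, then $x$ and $y$ have the same index for $Q$, which is false. So $I$ contains some $q_r$, and its other members have index $r$ for $Q$. This leaves $I=\{x,q_i\}$ and $I=\{y,q_j\}$. The first is excluded by the columns of $y$ and $q_\ell$. The second would give $y$ index $j$ for $Q'$. This proves the claim.
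\medskip

Let $a$ be at $(i,\varepsilon)$ and $b$ at $(j,\delta)$, with $i\neq j$. If $b$ is long, we may put $b$ or $\bar b$ in the frame in place of $q_j$, and Claim~\ref{clm:exchange} gives
\begin{equation}\label{eq:long}
s(a,b)=\varepsilon\delta\,t_{ij}.
\end{equation}
Now let $b$ be short, with chord $\beta$. By \eqref{eq:long}, $\beta$ is parallel to all long chords of index other than $j$. These chords induce a connected subgraph of the crossing graph, because long chords of different indices cross. So they all lie on one side of $\beta$. If $\alpha$ is a short chord of index $i\neq j$, then for some $\ell\notin\{i,j\}$ the chords $\alpha$ and $\beta$ lie on different sides of $\{q_\ell,\bar q_\ell\}$. By Lemma~\ref{lem:basic}(a), $\alpha$ lies on the same side of $\beta$ as $\{q_\ell,\bar q_\ell\}$. Thus $s(a,b)$ is the same for all $a$ of index other than $j$.

For each $i$, let $\Sigma_i$ consist of the chords of index $i$ and one chord $\{q_{i'},\bar q_{i'}\}$ with $i'\neq i$. Let $m_i$ be the side of the latter that is dominated by $q_i$. By \eqref{eq:long}, a vertex $a$ at $(i,\varepsilon)$ has $s(a,m_i)=\varepsilon$. So the two meanings of long and short agree, and we have proved \eqref{eq:twist}. Hence $\Sigma$ is the twist of disjoint copies of the $\Sigma_i$ along the tournament of $Q$. They are smaller than $\Sigma$ because $n\geq4$, and $q_i$ is long in $\Sigma_i$.
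\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pseudo}]
Use induction on the number of chords, and Lemmas~\ref{lem:sum}, \ref{lem:circle} and~\ref{lem:twist}.
\end{proof}

\section{Structure of hole-cyclic and locally out-semicomplete digraphs}\label{sec:structure}

For a set $X$ of vertices of a graph, let $X^\perp$ be the largest set anticomplete to $X$. We write $v^\perp$ for $\{v\}^\perp$. The operation reverses inclusions, and $X\subseteq X^{\perp\perp}$, so $X^{\perp\perp\perp}=X^\perp$. A vertex $v$ is \emph{universal} if $v^\perp=\emptyset$.

We begin with digraphs that have no full star cutset. For these, one side per vertex is enough.

\begin{lemma}\label{lem:embed}
Let $D$ be a hole-cyclic digraph with no full star cutset. For each non-universal vertex $v$, put $h_v=v^{\perp\perp}$. The distinct sets among the $h_v$ and the $v^\perp$ are the vertices of a pseudocircle, with $\bar X=X^\perp$, that has the following properties.
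\begin{enumerate}[(a)]
\item $X\perp Y$ if and only if $X$ and $Y$ are anticomplete in $D$. In particular, $h_u\perp h_v$ if and only if $u\perp v$.
\item If $h_u$ crosses $h_v$ and $h_u\to h_v$, then $uv$ is an arc of a hole of $D$.
\item If $h_v$ crosses $Y$ and $h_v\to Y$, then some arc $vx$ of a hole satisfies $h_x\perp\bar Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each of our sets $X$ is non-empty and satisfies $X^{\perp\perp}=X$. In particular, $x\in X$ implies $h_x\subseteq X$. Each set is also connected: $v^\perp$ by hypothesis, and $h_v$ because it consists of $v$ and some of its neighbours.

Let $S(X)=V(D)\setminus(X\cup X^\perp)$. Every vertex of $S(h_v)$ is adjacent to $v$ and has a neighbour in $v^\perp$. So any two vertices $x\perp y$ of $S(X)$ are joined by an induced path with interior in $X$, and by one with interior in $X^\perp$. Two such paths always form a hole. Hence all these paths through $X$ are directed in the same way, and all those through $X^\perp$ in the opposite way. If the paths through $X$ start at $y$, we say that $X$ \emph{leads from $y$ to $x$}. Using the path $yvx$, we see that
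\begin{equation}\label{eq:leads}
h_v\text{ leads from $y$ to $x$}\iff v\to x\iff y\to v .
\end{equation}

Consider distinct chords $\{X,X^\perp\}$ and $\{Y,Y^\perp\}$. At most one of the four pairs formed by a side of each is anticomplete. Indeed, a non-empty set cannot be anticomplete to both $Y$ and $Y^\perp$. And if both $X,Y$ and $X^\perp,Y^\perp$ are anticomplete pairs, then $Y=X^\perp$. When there is an anticomplete pair, we make the chords parallel, with this pair non-adjacent.

Suppose there is none. Then the connected set $Y$ is contained in neither $X$ nor $X^\perp$, so it meets $S(X)$. So does $Y^\perp$. Choose $x\in Y\cap S(X)$ and $y\in Y^\perp\cap S(X)$, and put $X\to Y$ if $X$ leads from $y$ to $x$. One of $X,X^\perp$ has the form $h_v$, so by \eqref{eq:leads} this depends on neither $y$ nor $x$. The sign $s(X,Y)$ changes when either argument is replaced by its partner. If $X=h_u$ and $Y=h_v$, then $v\in S(X)$, since otherwise $h_v$ would be contained in $X$ or $X^\perp$. So we may take $x=v$. It follows that $u$ and $v$ are consecutive on a hole, and that $h_u\to h_v$ if and only if $u\to v$. Thus $s(h_u,h_v)=-s(h_v,h_u)$, and the two chords induce a directed $4$-cycle. Properties (a), (b) and (c) follow from this construction.

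It remains to exclude that some $X$ dominates two anticomplete sets $Y$ and $Z$. The three chords would be distinct. If those of $X$ and $Y$ are parallel, then $X$ or $X^\perp$ is contained in $Y$, and so is anticomplete to $Z$. Then $X\to Z^\perp$, a contradiction. So $X$ crosses $Y$, and similarly $Z$. Take $y\in Y\cap S(X)$ and $z\in Z\cap S(X)$. As $y\in Z^\perp$ and $z\in Y^\perp$, the set $X$ leads both from $z$ to $y$ and from $y$ to $z$, which is impossible.
\end{proof}

The next lemma removes full star cutsets by splitting vertices. It keeps all the information about non-adjacency and creates no new holes.

\begin{lemma}\label{lem:split}
For every graph $G$ there are a graph $G^*$ with no full star cutset and a surjection $\pi:V(G^*)\to V(G)$ such that:
\begin{enumerate}[(a)]
\item $\pi$ induces a bijection between the non-adjacent pairs of $G^*$ and those of $G$;
\item if $x\neq x'$ and $\pi(x)=\pi(x')$, then $x^\perp$ and $x'^{\perp}$ are non-empty and anticomplete;
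\item $\pi$ maps every hole of $G^*$ isomorphically onto a hole of $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $G$ and the identity map. Suppose that some set $u^\perp$ in the current graph is the union of two non-empty anticomplete sets $B_1,B_2$. Replace $u$ by two vertices $u_1,u_2$ with the same image as $u$, where $u_i$ is adjacent to every other vertex outside $B_i$. This preserves (a). In particular, vertices with the same image are always adjacent.

Property (b) is clear for pairs that involve $u_1$ or $u_2$. For another pair $x,x'$, nothing changes unless, say, $u\in x^\perp$. In that case $\{x\}\cup x'^{\perp}$ is contained in $u^\perp$. It is connected, as $x$ is complete to $x'^{\perp}$, and so it is contained in one $B_i$. Then $u$ is replaced in $x^\perp$ by $u_i$, which is anticomplete to $x'^{\perp}$.

For (c), consider a hole of the new graph through $u_1$, say. The non-neighbours of $u_1$ on it belong to $B_1$, and both neighbours of $u_1$ on it have a neighbour in $B_1$. So the hole avoids $B_2$, and therefore avoids $u_2$. Replacing $u_1$ by $u$ gives a hole of the previous graph.

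Each step increases the number of non-universal vertices. By (a), this number is at most twice the number of non-adjacent pairs of $G$. So the process stops.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:holes}]
Let $D$ be hole-cyclic, and apply Lemma~\ref{lem:split} to its underlying graph. Orient each edge of $G^*$ that lies in a hole as its image is oriented, and orient the other edges arbitrarily. The result is hole-cyclic. Let $\Sigma$ be its pseudocircle from Lemma~\ref{lem:embed}. By Theorem~\ref{thm:pseudo}, $\Sigma$ is a twisted circle. Put
\[
H_v=\{h_x:\ \pi(x)=v,\ x\text{ is not universal}\}.
\]
For distinct $x,x'$ with image $v$, we have $\bar h_x\perp\bar h_{x'}$ by Lemma~\ref{lem:split}(b). These two sides are not partners, since $x$ and $x'$ are adjacent. So $h_x,h_{x'}$ form a digon, and $H_v$ is a polygon. Condition (i) follows from part (a) of the two lemmas. Condition (ii) follows from Lemma~\ref{lem:embed}(b) and Lemma~\ref{lem:split}(c).

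Conversely, assume (i) and (ii). A cell omits at most one side of a polygon, since the partners of two of its sides are non-adjacent. Let $w,w'$ be equal or adjacent vertices in $u^\perp$. By Lemma~\ref{lem:basic}(c), the clique $H_w\cup H_{w'}$ is contained in a cell. Hence exactly one side of $H_u$ has a non-neighbour in $H_w\cup H_{w'}$.

Let $v_1\dots v_k$ be a hole of $D$. The non-neighbours of $v_i$ on it form a path, so a single side $h_i\in H_{v_i}$ accounts for all these non-adjacencies. Thus $h_i\perp h_j$ exactly when $v_i\perp v_j$, and $h_1\dots h_k$ is a hole of $\Sigma$. It is a directed cycle, say with $h_i\to h_{i+1}$. If the chords of $h_i$ and $h_{i+1}$ were parallel, we would have $h_i\perp\bar h_{i+1}$. Then $h_{i-1}$, which dominates $h_i$, would dominate $h_{i+1}$. So consecutive sides cross, and by (ii) the hole $v_1\dots v_k$ induces a directed cycle.
\end{proof}

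We call the representation built in the first half of this proof a \emph{standard model} of $D$. If $D$ has $n$ vertices, it uses at most $n(n-1)$ chords. Besides (i) and (ii), it has the following properties, by Lemmas~\ref{lem:embed} and~\ref{lem:split}.
\begin{enumerate}
\item[(iii)] Every chord has a side in some $H_v$, and every side of $H_v$ has a non-neighbour in some $H_w$.
\item[(iv)] If $h\in H_v$ crosses $g$ and $h\to g$, then for some $x\in v^+$ the polygon $H_x$ contains a side $f\perp\bar g$.
\item[(v)] If $D$ has no full star cutset, then $H_v=\{h_v\}$ for non-universal $v$, and $H_v=\emptyset$ for universal $v$.
\end{enumerate}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:skrien}]
Consider a family of pointed polygons in an orientation $O$. We claim that $u$ and $v$ are adjacent in the catch digraph if and only if $H_u\cup H_v$ is a clique. If $u\to v$, then this set is contained in the cell $K_u$. If $u\perp v$, choose $h\in H_u\setminus K_v$ and $g\in H_v\setminus K_u$. These sides are distinct. The cell $K_u$ contains all out-neighbours of $h$ in $O$, and $K_v$ contains all those of $g$. So $h\perp g$, which proves the claim. Now if $x$ dominates $u$ and $v$, then $H_u\cup H_v\subseteq K_x$, so $u$ and $v$ are adjacent. Hence the catch digraph and its thinnings are locally out-semicomplete.

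Conversely, let $D$ be locally out-semicomplete, and take a standard model in a twisted circle $\Sigma$. For each $v$, the set $\{v\}\cup v^+$ is a clique. By (i) and Lemma~\ref{lem:basic}(c), there is a cell $K_v$ that contains $H_x$ for all $x\in\{v\}\cup v^+$. Every arc of $D$ is an arc of the catch digraph of the family $(H_v,K_v)$. By (i), every arc of the catch digraph joins two vertices that are adjacent in $D$. So $D$ is a thinning of the catch digraph.

It remains to choose an orientation in which the pairs $(H_v,K_v)$ are pointed polygons. For a digon $h,g$ of $\Sigma$, call the arc $hg$ \emph{bad} if $h\in H_u$ and $g\notin K_u$ for some $u$. We show that the two arcs of a digon cannot both be bad. Suppose that $h\in H_u\setminus K_v$ and $g\in H_v\setminus K_u$. Then $u\perp v$, by the choice of the cells. So there are $h'\in H_u$ and $g'\in H_v$ with $h'\perp g'$. As $h$ and $g$ are adjacent, we may assume by symmetry that $g\neq g'$. Now the cell $K_u$ omits two sides $g,g'$ of the polygon $H_v$, which is impossible.

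Let $O$ be an orientation of $\Sigma$ with no bad arc. Let $h\in H_v$, and let $h\to g$ in $O$. If $h,g$ form a digon of $\Sigma$, then $g\in K_v$ because $hg$ is not bad. If their chords are parallel and they do not form a digon, then $h\perp\bar g$, so $g\in K_v$. If they cross, then by (iv) the cell $K_v$ contains a non-neighbour of $\bar g$, and again $g\in K_v$. This proves the theorem.

By Lemma~\ref{lem:basic}(c), a polygon can be completed to a pointed polygon exactly when it forms a clique with its out-neighbours. The corollary follows from this and the claim in the first paragraph.
\end{proof}

\section{Applications of the structure theorems}\label{sec:appl}

\subsection{Cutsets and circular-arc graphs}

When there is no full star cutset, the answer to Skrien's problem can be stated without polygons or orientations. Recall that true twins are vertices with the same closed neighbourhood.

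\begin{corollary}\label{cor:nostar}
For a graph $G$ with no full star cutset, the following are equivalent.
\begin{enumerate}[(a)]
\item $G$ is $1$-perfectly orientable.
\item $G$ has a hole-cyclic orientation.
\item $G$ is obtained from an induced subgraph of the underlying graph of a twisted circle by adding true twins and universal vertices.
\end{enumerate}
\end{corollary}

\begin{proof}
We know that (a) implies (b). By (i) and (v), (b) implies (c). A polygon with at most one side always forms a clique with its out-neighbours, so (c) implies (a) by Corollary~\ref{cor:skrien}.
\end{proof}

Each of the two operations leaves a trace in the digraph itself.

\begin{corollary}\label{cor:decomp}
Let $D$ be a hole-cyclic digraph with no clique cutset, and let $\Sigma$ be the host of a standard model. Then the crossing graph of $\Sigma$ is connected. If moreover $D$ has no induced vortex, then $\Sigma$ is a circle. In particular, every hole-cyclic digraph has a clique cutset, a full star cutset or an induced vortex, or its underlying graph is a circular-arc graph.
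\end{corollary}

\begin{proof}
Suppose that $\Sigma$ is the sum of non-empty $\Sigma_1,\Sigma_2$ at cells $K_1,K_2$. Let $A_i$ be the set of vertices $v$ for which $H_v$ meets $\Sigma_i\setminus K_i$. By (iii), there are sides $h\perp g$ that both occur in the polygons, with $h\in\Sigma_i$. If $h\in K_i$, then $g\in\Sigma_i\setminus K_i$. So $A_i\neq\emptyset$. By (i), the sets $A_1,A_2$ are anticomplete, and the other vertices form a clique. This is a clique cutset. By Lemma~\ref{lem:sum}, the crossing graph is therefore connected.

If $\Sigma$ has a frame, then it has one of size four. By (iii), after switching, its sides all occur in the polygons. As they cross, they belong to the polygons of four distinct vertices. By Lemma~\ref{lem:embed}(b) and Lemma~\ref{lem:split}(c), these vertices induce a vortex. If $\Sigma$ has no frame, it is a circle by Lemma~\ref{lem:circle}. For the last statement, use (v): represent each non-universal $v$ by $I_{h_v}$, and each universal vertex by the whole circle.
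\end{proof}

To prove Theorem~\ref{thm:ca}, we change the tournament of a twist without changing the underlying graph. Call a pseudocircle \emph{reduced} if it has the fewest frames of size four among all pseudocircles with the same chords and the same underlying graph. All these pseudocircles have the same crossing graph.

\begin{lemma}\label{lem:untwist}
Let a reduced pseudocircle be a twist along a prime tournament $T$, with a long chord in every piece. Let $I$ be the set of indices of the pieces that have a short chord. Then $|I|\geq3$. If $T[I]$ is a directed triangle, then some vertex of $T$ forms a vortex with it.
\end{lemma}

\begin{proof}
Suppose not. We choose points $p_1,\dots,p_n$ on a circle, no two equal or antipodal, and define a tournament $T'$ by putting $i\to j$ when $p_j$ is less than half a turn clockwise from $p_i$. All in-neighbourhoods and out-neighbourhoods of $T'$ are transitive, so $T'$ has no vortex.

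The points can be chosen so that $T'$ agrees with $T$ on all arcs that meet $I$. If $|I|\leq2$, place the points of $I$ first. The sectors between their diameters realize every pattern of arcs between a further vertex and $I$. If $T[I]$ is a directed triangle, place its points at equal distances. The six sectors realize all patterns except the two that give a vortex.

Now twist the same pieces along $T'$. Long sides of different pieces remain adjacent, and no arc at a short side changes. So the underlying graph is the same. By \eqref{eq:twist}, a frame of size four cannot have exactly two sides in one piece. The frames of size four with at least three sides in one piece do not depend on the tournament. Four long sides from different pieces form a frame exactly when their indices induce a vortex. As $T$ has a vortex and $T'$ has none, the number of frames of size four decreases, a contradiction.
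\end{proof}

In a twist, call a short side $b\in\Sigma_i$ \emph{hidden} if $s(m_i,b)=-1$. Every short chord has a hidden side. A hidden side has no in-neighbour outside its piece, so hidden sides of different pieces are non-adjacent. Two sides of different pieces are adjacent if neither is hidden.

\begin{proof}[Proof of Theorem~\ref{thm:ca}]
Circular-arc graphs are $1$-perfectly orientable: let each interval dominate those that contain its clockwise end. We prove the converse implications.

(a) Let $G$ have a hole-cyclic orientation and no stable set of size three. Each $v^\perp$ is a clique, so Lemma~\ref{lem:embed} applies. Its pseudocircle $\Sigma$ has no three pairwise non-adjacent sides, by part (a) of that lemma.

We first make the crossing graph connected. If it is not, then $\Sigma$ is the sum of non-empty $\Sigma_1,\Sigma_2$ at cells $K_1,K_2$. The sets $\Sigma_1\setminus K_1$ and $\Sigma_2\setminus K_2$ are non-empty and anticomplete, so both are cliques. Hence $K=K_1\cup(\Sigma_2\setminus K_2)$ and its complement $\bar K$ are cells. Add a chord $\{m,\bar m\}$, with all arcs from $m$ to $K$, from $K$ to $\bar m$, from $\bar m$ to $\bar K$, and from $\bar K$ to $m$. This gives a pseudocircle in which the new chord crosses all others. It still has no stable set of size three.

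Now pass to a reduced pseudocircle with the same chords and underlying graph. If it had a frame, Lemmas~\ref{lem:twist} and~\ref{lem:untwist} would give hidden sides in three different pieces, and these form a stable set. So it is a circle by Lemma~\ref{lem:circle}, and $G$ is a circular-arc graph.

(b) Fix a locally out-tournament orientation of $G$. Suppose that some $u^\perp$ has distinct components $B_1,B_2$. The neighbourhood of $B_i$ is not a clique, so there is a hole through $u$ and $B_i$. It gives a vertex $x_i\in u^+$ with an out-neighbour in $B_i$. We may assume that $x_1=x_2$ or $x_1\to x_2$. In both cases $x_2$ has neighbours in $B_1$ and in $B_2$, and with $u$ these give a claw. So $G$ has no full star cutset.

Take a standard model, and replace its host by a reduced pseudocircle with the same chords and underlying graph. Properties (i), (iii) and (v) are kept. The crossing graph is connected by Corollary~\ref{cor:decomp}. If there is no frame, we are done by Lemma~\ref{lem:circle}. Otherwise consider the twist from Lemma~\ref{lem:twist}, and the set $I$ from Lemma~\ref{lem:untwist}, which has size at least three.

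Let $i\in I$. Some hidden side of $\Sigma_i$ has the form $h_z$. Indeed, by (iii) there are sides $h_v\perp h_w$ with $h_v$ short in $\Sigma_i$. If $h_v$ is not hidden, then it is dominated by $m_i$, by $\bar m_i$ and by all sides of the other pieces, so $h_w$ is hidden in $\Sigma_i$. Exchanging $m_i$ with $\bar m_i$ and switching $T$ at $i$ does not change the twist. We may therefore assume that
\[
Z_i=\{z:\ h_z\text{ is hidden in }\Sigma_i\text{ and }s(h_z,m_i)=1\}
\]
is non-empty. The sets $Z_i$ are pairwise anticomplete. By \eqref{eq:twist}, if $h_w$ is long in $\Sigma_j$ and $j\neq i$, then
\begin{equation}\label{eq:Z}
w\text{ is complete to }Z_i\text{ if }t_{ij}\,s(h_w,m_j)=1,\text{ and anticomplete to }Z_i\text{ otherwise.}
\end{equation}

As $G$ has no clique cutset, $Z_i$ has two non-adjacent neighbours $x_i,y_i\notin Z_i$. Their sides are not hidden, because a hidden side $b\in\Sigma_i$ with $s(b,m_i)=-1$ is non-adjacent to $h_z$ for $z\in Z_i$: we have $h_z\to m_i\perp b$ and $b\to\bar m_i\perp h_z$. So the sides of $x_i$ and $y_i$ belong to the same piece. This piece is $\Sigma_i$, because the sides $h_z$ with $z\in Z_i$ all have the same neighbours outside $\Sigma_i$, and these form a clique. Each of the two sides is dominated by $m_i$ or $\bar m_i$, and neither of $m_i,\bar m_i$ dominates both. Thus they are long, and $s(h_{x_i},m_i)=-s(h_{y_i},m_i)$.

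Let $i,j,k\in I$ be distinct. If $t_{ji}=t_{ki}$, then by \eqref{eq:Z} one of $x_i,y_i$ has neighbours in each of $Z_i,Z_j,Z_k$, which gives a claw. So all in-degrees and out-degrees in $T[I]$ are at most one, and $T[I]$ is a directed triangle. By Lemma~\ref{lem:untwist} there is $\ell\notin I$ such that $t_{i\ell}$ is the same for all $i\in I$. By (iii), some $h_w$ is long in $\Sigma_\ell$. By \eqref{eq:Z}, $w$ is complete to all three sets $Z_i$ or anticomplete to all three. In the first case $w$ is the centre of a claw. In the second, take distinct $i,j\in I$. One of $x_i,y_i$ is complete to $Z_j$. It has a neighbour in $Z_i$ and is adjacent to $w$, so it is the centre of a claw. This contradiction completes the proof.
\end{proof}

\subsection{About the need for twists and polygons}

One might hope that cutsets alone reduce the class to circular-arc graphs. They do not.

\begin{proposition}\label{prop:many}
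For $n\geq2$ there are at least $2^{\binom n2}$ labelled $1$-perfectly orientable graphs on $4n$ vertices that have no clique cutset and no full star cutset.
\end{proposition}

\begin{proof}
Let $T$ be a tournament on $\{1,\dots,n\}$. Take disjoint directed cycles $a_ib_ic_id_i$. For each arc $ij$ of $T$, add all arcs from $\{a_i,b_i\}$ to $a_j$, from $\{c_i,d_i\}$ to $c_j$, from $\{a_j,b_j\}$ to $c_i$, and from $\{c_j,d_j\}$ to $a_i$. The vertices $a_i,c_i$ induce a complete multipartite graph with parts $\{a_i,c_i\}$, and every out-neighbourhood is a clique. This multipartite graph has no clique cutset, and $b_i$ and $d_i$ are adjacent to both $a_i$ and $c_i$. So the whole graph has no clique cutset.

The set $a_i^\perp$ consists of $c_i$ and some of its neighbours. The set $b_i^\perp$ contains the clique $d_i^+\setminus\{a_i\}$, and each of its other vertices has a neighbour in this clique. The cases of $c_i$ and $d_i$ are symmetric. So there is no full star cutset. Finally, the graph determines $T$, since for $i\neq j$ the vertices $b_i$ and $a_j$ are adjacent exactly when $i\to j$.
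\end{proof}

There are only $2^{O(n\log n)}$ labelled circular-arc graphs on $4n$ vertices, so almost none of these graphs is circular-arc.

Polygons with several sides also carry real information. In a graph with no full star cutset, an induced path $xvy$ lies in a hole exactly when $x$ and $y$ both have neighbours in $v^\perp$. By Corollary~\ref{cor:nostar}, $1$-perfect orientability then amounts to a system of parity equations with two variables each. Such a system can be decided in logarithmic space by Reingold's theorem on undirected connectivity \cite{Reingold}. For general graphs, the problem is as hard as $2$-SAT.

\begin{proposition}\label{prop:nl}
Recognizing $1$-perfectly orientable graphs is NL-complete.
\end{proposition}

\begin{proof}
The problem is an instance of $2$-SAT with one variable per edge \cite{BHP}, so it is in NL. For hardness, take a $2$-SAT formula in which each clause involves two distinct variables. For each variable $x_i$ take a hole $a_ib_ic_id_i$, and make $a_i$ adjacent to every other vertex except $c_i$. For each clause take a vertex adjacent to all other vertices but two: it misses $b_i$ if the clause contains $x_i$, and $d_i$ if it contains $\neg x_i$. There are no other edges. The graph can be built in logarithmic space.

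Given a locally out-tournament orientation, let $x_i$ be true if $a_i\to b_i$. If the literal of $x_i$ in a clause $u$ is false, then the hole $ua_ib_ic_i$ or $ua_id_ic_i$ forces $u\to c_i$. The vertices $c_i$ are pairwise non-adjacent, so each clause has a true literal.

Conversely, take a satisfying assignment, and exchange the names of $b_i$ and $d_i$ whenever $x_i$ is false. Each clause vertex now misses at most one $d_i$. Let $W$ be the clique formed by the $a_i$ and the clause vertices. Let each vertex $v$ of a hole $a_ib_ic_id_i$ dominate its successor $v'$, and all common neighbours of $v$ and $v'$ in $W$. Let each clause vertex dominate the rest of $W$, except that it dominates $c_i$ instead of $a_i$ if it misses $d_i$. All out-neighbourhoods are cliques. The edges of the holes and the edges between clause vertices carry arcs. Any other edge joins a vertex $v$ of a hole to a vertex $w\in W$ outside that hole. Then $v\to w$, unless $w$ is a clause vertex that misses $v'$, in which case $w\to v$.
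\end{proof}

\section{Perspectives}

The interest of \cite{AAC} in a decomposition theorem came from the dichromatic number, which we have not studied here. In Theorem~\ref{thm:main}, arbitrary tournaments enter both through twists and through the choice of arcs in digons. It would be useful to know how each of these affects acyclic colourings.

One can also ask which theorems on circular-arc graphs extend to the whole class. For example, Karapetyan \cite{Kar} proved that circular-arc graphs satisfy $\chi\leq3\omega/2$. For $1$-perfectly orientable graphs, degeneracy gives $\chi\leq2\omega-1$. We do not know whether Karapetyan's bound holds for them, even in the setting of Corollary~\ref{cor:nostar}.

\end{document}
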